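\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\CP}{{\mathbb C}P}

\begin{document}

\title{Nonconvex ovals of real plane algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer V.~Arnold's question on how many nonconvex ovals a real plane curve of degree $d$ can have. For every $d\ge 4$, all numbers allowed by Harnack's inequality occur. In even degrees we also list all distributions of inflection points over the ovals of curves that attain both Harnack's and Klein's bounds and are inflected on every oval. Finally, we show that for each fixed $j\ge 1$ the largest number of ovals with at least $2j$ inflection points is $d^2/(2j)+O(d)$. Thus Klein's inequality gives the exact leading term for every $j$.
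\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and terminology}
Problem 1979-23 in Arnold's collection \cite{Arn} asks how many nonconvex ovals a plane algebraic curve of given degree can have. This number is not a rigid isotopy invariant, since an oval can lose its convexity while the curve remains nonsingular.

\begin{definition}
A {\em curve} of degree $d$ is the zero set of a real form of degree $d$ in three variables. It is {\em nonsingular} if it has no singular points in $\CP^2$. The two-sided components of the real part of a nonsingular curve are its {\em ovals}. If $d$ is odd, there is also one one-sided component, the {\em pseudoline}. An oval is {\em convex} if it bounds a convex domain in some affine chart.

A smooth real point of a curve is {\em flat} if the curvature, computed in an affine chart, vanishes there. A flat point is an {\em inflection point} if the curvature changes sign at it, and is {\em ordinary} if it is a simple zero of the curvature. These notions do not depend on the chart.
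\end{definition}

An oval has an even number of inflection points, and it is nonconvex if this number is positive. By B\'ezout's theorem, the ovals of conics and cubics are convex. We therefore assume $d\ge4$.

There are two classical restrictions. By Harnack's inequality \cite{Har}, a nonsingular curve of degree $d$ has at most $H(d)$ ovals, where
\begin{equation}\label{harnack}
H(d)=\begin{cases}
\frac{(d-1)(d-2)}{2}+1 & \mbox{for even } d,\\[2pt]
\frac{(d-1)(d-2)}{2} & \mbox{for odd } d.
\end{cases}
\end{equation}
Curves with $H(d)$ ovals are called {\em $M$-curves}. By Klein's inequality \cite{Kle}, \cite{Ron}, the number of inflection points is at most $d(d-2)$. Curves attaining this bound are called {\em maximally inflected}.

\subsection{Structure of the results}
Theorem \ref{thA} solves Arnold's problem: the number of nonconvex ovals can be any integer from $0$ to $H(d)$.

On an $M$-curve with inflection points on every oval, Klein's inequality leaves room for only $\lfloor d/2\rfloor-2$ additional pairs of inflection points, see Table \ref{tab}. Theorem \ref{thB} shows that these pairs can be distributed over the ovals arbitrarily.

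\begin{table}[h]
\caption{Curves with the largest number of nonconvex ovals}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Degree & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
Nonconvex ovals & 4 & 6 & 11 & 15 & 22 & 28 & 37\\
\hline
Inflection points & 8 & 15 & 24 & 35 & 48 & 63 & 80\\
\hline
Additional pairs & 0 & 0 & 1 & 1 & 2 & 2 & 3\\
\hline
\end{tabular}
\end{center}
\end{table}

Theorem \ref{thC} answers the same question for ovals with at least $2j$ inflection points. For $j\ge2$ it determines the maximum only up to $O(d)$. We do not classify the distributions of inflection points on arbitrary curves.

\subsection{On the method}
All our curves are small perturbations of nodal curves. When a crossing is smoothed, each of its two branches produces one inflection point, on a definite side of that branch (\S\,\ref{secnode}). This makes the count of inflection points on each oval combinatorial. In \S\,\ref{secM} we carry it out for an inductive construction along a circle. In \S\,\ref{secj} we reduce it to cutting the triangles of a line arrangement into connected groups of equal weight.

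\subsection{On earlier work}
The case $d=4$ is classical: the shapes of real quartics, including those with four nonconvex ovals, were described by Zeuthen \cite{Zeu}. The observation that a smoothed crossing yields two real inflection points, and its use in constructing maximally inflected curves from conics, go back to Klein \cite{Kle}; see also Ronga \cite{Ron}.

The closest recent work is that of Brugall\'e and L\'opez de Medrano \cite{BL}. They locate the tropical limits of inflection points and prove that patchworking produces maximally inflected curves, including $M$-curves of every degree. So the existence of maximally inflected $M$-curves is known; our concern is the number of inflection points on each individual oval. Maximally inflected rational curves were studied by Kharlamov and Sottile \cite{KS}.

The inductive scheme of \S\,\ref{secM} is Hilbert's construction of $M$-curves \cite{Hil}, to which we add control of the curvature. The line arrangement of \S\,\ref{secdelt} is of the type introduced by F\"uredi and Pal\'asti \cite{FP}.

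\subsection*{A notation}
We put the sign $\Box$ at the end of each proof, and directly after a statement quoted from the literature.

\section{Inflection points of perturbed nodal curves}\label{secnode}

\begin{definition}
A {\em curved crossing} is a real node with two real branches, both of nonzero curvature at the node. The branches divide a small neighborhood of the node into four {\em corners}. The {\em outer side} of an arc of nonzero curvature is the side on which its tangent lines lie.
\end{definition}

Two opposite corners lie on different sides of each branch.

\begin{lemma}\label{node}
Let $p$ be a curved crossing of the curve $F=0$, and let $P$ be a real form of the same degree with $P(p)\ne0$. Then $p$ has a neighborhood in which, for all small $\varepsilon>0$, the following holds.
\begin{enumerate}
\item The curve $F=\varepsilon P$ consists of two arcs, one in each of the two corners where $F/P>0$.
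\item All flat points of these arcs are ordinary. The number of them on an arc equals the number of branches on whose outer side the corresponding corner lies.
\end{enumerate}
In particular, the two arcs together have exactly two flat points.
\end{lemma}

\noindent
{\it Proof.} Our curve is the level set $f=\varepsilon$ of the analytic function $f=F/P$, so (1) follows from the Morse lemma. In suitable affine coordinates centered at $p$,
$$f=xy+ax^3+by^3+a'x^2y+b'xy^2+(\mbox{terms of degree}\ge4).$$
The branches of $f=0$ are $y=-ax^2+O(x^3)$ and $x=-by^2+O(y^3)$. Hence $ab\ne0$.

The curvature of a level set of $f$ equals $\pm K/|\nabla f|^3$, where
$$K=f_{xx}f_y^2-2f_{xy}f_xf_y+f_{yy}f_x^2 .$$
The Taylor series of $K$ starts with $-2xy$. On the axis $y=0$ we have
$$f_x=3ax^2+O(x^3),\quad f_y=x+O(x^2),\quad f_{xx}=6ax+O(x^2),$$
and $f_{xy}=1+O(x)$. Therefore $K(x,0)=6ax^3-6ax^3+O(x^4)=O(x^4)$, and similarly $K(0,y)=O(y^4)$. It follows that the set $K=0$ near $p$ consists of two smooth branches, $y=O(x^3)$ and $x=O(y^3)$. Moreover, $dK\neq 0$ on them away from $p$.

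The restriction of $f$ to the first of these branches is $ax^3+O(x^4)$. It takes the value $\varepsilon$ exactly once, and with nonzero derivative. This gives one ordinary flat point of the level set. Since $y=O(x^3)$ at this point, it lies on the same side of the branch $y=-ax^2+O(x^3)$ as the tangent line $y=0$, that is, on the outer side. The second branch of $K=0$ is treated in the same way. \hfill $\Box$

\begin{corollary}\label{perturb}
Suppose that all singular points of the curve $F=0$ in $\CP^2$ are curved crossings, that all its flat points are ordinary, and that $P$ does not vanish at the crossings. Then for small $\varepsilon>0$ the curve $F=\varepsilon P$ is nonsingular and has only ordinary flat points. These are the points given by Lemma \ref{node}, together with one point near each flat point of $F=0$.
\end{corollary}

\noindent
{\it Proof.} Near each node the new complex curve is a noncritical level set of $F/P$. Outside fixed neighborhoods of the nodes, it converges to the old curve in the $C^\infty$ topology. There the simple zeros of the curvature persist, and no new zeros appear. \hfill $\Box$
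\medskip

The following classical theorem allows us to choose the smoothings of different crossings independently.

\begin{proposition}[Brusotti \cite{Bru}]\label{brusotti}
Let a real plane curve of degree $d$, possibly reducible, have only nodes as singular points. Then there is a real form $P$ of degree $d$ that does not vanish at any node and has arbitrarily prescribed signs at chosen representatives of the real nodes. \hfill $\Box$
\end{proposition}

Changing the sign of $P$ at one crossing will be called {\em switching} this crossing.

\begin{corollary}\label{switch}
In the situation of Corollary \ref{perturb}, suppose that the two arcs near some crossing belong to different ovals, with $i$ and $i'$ inflection points. Switching this crossing replaces these ovals by a single oval with $i+i'$ inflection points. The numbers of inflection points of the other components do not change.
\end{corollary}

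\noindent
{\it Proof.} The switch joins the two circles into one. The new circle is zero in $H_1(\RP^2;\Z_2)$, so it is an oval. The crossing contributes two inflection points both before and after the switch. \hfill $\Box$

\begin{lemma}\label{raise}
Let $C$ and $D$ be nonsingular curves that meet transversally in $\CP^2$ and have no common real points. Then there is a nonsingular curve of degree $\deg C+\deg D$ whose real part is arbitrarily $C^\infty$-close to the union of the real parts of $C$ and $D$.
\end{lemma}

\noindent
{\it Proof.} Add to the product of their equations a small multiple of a real form that does not vanish on $C\cap D$. \hfill $\Box$

\section{Curves without convex ovals}\label{secM}

\subsection{Statements}

\begin{theorem}\label{thA}
For every $d\ge4$ and every integer $l$ with $0\le l\le H(d)$, there is a nonsingular curve of degree $d$ with exactly $l$ ovals, all of which are nonconvex. In particular, the largest number of nonconvex ovals in degree $d\ge 4$ is $H(d)$.
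\end{theorem}

\begin{theorem}\label{thB}
Let $d\ge4$, and let $e_1,\dots,e_{H(d)}$ be nonnegative integers with sum $\lfloor d/2\rfloor-2$. Then there is a maximally inflected $M$-curve of degree $d$ whose ovals have exactly
$$2+2e_1,\ \dots,\ 2+2e_{H(d)}$$
inflection points. If $d$ is odd, its pseudoline has three inflection points.

If $d$ is even, every maximally inflected $M$-curve with an inflection point on each oval has one of these distributions.
\end{theorem}

\subsection{The inductive step}
Fix an affine chart with polar coordinates $(r,\theta)$. Let $E$ be the unit circle, and let $Q$ be a quadratic form defining it.

\begin{definition}
Let $C$ be a nonsingular curve of degree $n$ with only ordinary flat points, and let $O$ be an oval of $C$. We say that $C$ is {\em fitted to $E$ along $O$} if $O$ cont'ains a compact arc $\gamma$ with the following properties:
\begin{itemize}
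\item[(a)] $\gamma$ is the graph of a positive function $r=\rho(\theta)$ over an interval of length less than $2\pi$;
\item[(b)] the curvature of $\gamma$ does not vanish, and the outer side of $\gamma$ is $r>\rho(\theta)$;
\item[(c)] $\gamma$ crosses $E$ transversally at $2n$ interior points.
\end{itemize}
\end{definition}

Conditions (a) and (b) hold for any arc that is sufficiently $C^2$-close to a proper arc of $E$.

\begin{proposition}\label{step}
Suppose that a curve $C$ of degree $n$ is fitted to $E$ along an oval $O$ with $i$ inflection points. Then there is a nonsingular curve $C'$ of degree $n+2$ whose real part consists of
\begin{enumerate}
\item $2n-1$ ovals with two inflection points each;
\item one oval with $i+2$ inflection points;
\item small perturbations of the components of $C$ other than $O$, with unchanged numbers of inflection points.
\end{enumerate}
Moreover, $C'$ can be made fitted to $E$ along any prescribed one of the $2n$ ovals in {\rm (1)} and {\rm (2)}.
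\end{proposition}

\noindent
{\it Proof.} Let $F=0$ be the equation of $C$, and let $p_1,\dots,p_{2n}$ be the points of $\gamma\cap E$ in the order of increasing $\theta$. By B\'ezout's theorem, $C$ and $E$ have no other common points in $\CP^2$. Thus the $p_s$ are the only singular points of $FQ=0$, and they are curved crossings.

For $1\le s<2n$, let $B_s$ be the simple closed curve formed by the arcs of $\gamma$ and $E$ from $p_s$ to $p_{s+1}$. Let $B_{2n}$ be the simple closed curve formed by the remaining arcs of $O$ and $E$ from $p_{2n}$ to $p_1$. The curves $B_1,\dots,B_{2n-1}$ lie in the affine chart, so they are zero in $H_1(\RP^2;\Z_2)$. Since $\sum_s [B_s]=[O]+[E]=0$, the same holds for $B_{2n}$.

At $p_s$ the curves $B_{s-1}$ and $B_s$ (indices modulo $2n$) bound the two opposite corners in which $r$ lies between $1$ and $\rho(\theta)$. Call these corners {\em marked}. By (b), each marked corner lies on the outer side of exactly one of the two branches.

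For $s<2n$, the polynomial $FQ$ does not vanish in a thin open collar along the inside of $B_s$. So it has the same sign in the two marked corners bounded by $B_s$. It also has equal signs in opposite corners. Hence it has one sign in all marked corners, and we may assume that this sign is positive.

Fix an index $t\in\{1,\dots,2n\}$ and choose $2n+4$ distinct points in the interior of the arc $B_t\cap E$. Join them in pairs by $n+2$ lines, and let $P$ be the product of the equations of these lines. The zeros of $P|_E$ are exactly the chosen points, and they are simple. All the points $p_s$ lie on one arc of $E$ that is free of these zeros. We may therefore assume that $P(p_s)>0$ for all $s$.

Define $C'$ by the equation
\begin{equation}\label{hilb}
FQ=\varepsilon P
\end{equation}
with small $\varepsilon>0$. By Corollary \ref{perturb}, this curve is nonsingular and has only ordinary flat points. Near each crossing it passes through the marked corners. Hence it has one oval $B_s'$ close to each $B_s$, and its other components are as in (3).

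By Lemma \ref{node}, each of the two marked corners of $B_s$ contributes exactly one inflection point to $B_s'$. Neither $E$ nor $\gamma$ has flat points, so all $i$ inflection points of $O$ lie on $B_{2n}$. This proves (1) and (2).

Finally, take a compact subarc of the interior of $B_t\cap E$ that contains the chosen points in its interior. Near this subarc, $C'$ consists of a single arc $\gamma'\subset B_t'$, which converges to $E$ in the $C^\infty$ topology as $\varepsilon\to0$. Thus $\gamma'$ satisfies (a) and (b). By (\ref{hilb}), it meets $E$ at the $2n+4$ simple zeros of $P|_E$, which gives (c). \hfill $\Box$

\begin{lemma}\label{start}
For $n=2$ and $n=3$, there is a curve of degree $n$ with one oval, which has no inflection points and along which the curve is fitted to $E$. For $n=3$, its pseudoline has three inflection points.
\end{lemma}

\noindent
{\it Proof.} Let $z=0$ be the line at infinity. Let $P$ be the product of the equations of $n$ real lines that meet $E$ at $2n$ distinct real points. Consider the curve $z^{n-2}Q=\varepsilon P$ with small $\varepsilon>0$.

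For $n=3$, the form $P$ does not vanish at the two imaginary nodes $z=Q=0$. So the curve is nonsingular in both cases. Its oval is $C^\infty$-close to $E$ and crosses $E$ transversally at the $2n$ zeros of $P|_E$. A nonsingular real cubic has exactly three real flat points, all ordinary. In our case they lie on the pseudoline, because the oval has none. \hfill $\Box$

\subsection{Proofs of the theorems}

\noindent
{\it Proof of Theorem \ref{thB}.} Put $k=\lfloor d/2\rfloor$. Start with the curve from Lemma \ref{start} whose degree has the parity of $d$, and apply Proposition \ref{step} $k-1$ times. The initial curve is an $M$-curve. The step from degree $n$ increases the number of ovals by $2n-1=H(n+2)-H(n)$. Thus all the curves obtained are $M$-curves.

After the first step, every oval has exactly two inflection points. Each of the remaining $k-2$ steps adds two inflection points to the oval along which the curve is fitted, and creates new ovals with two inflection points each.

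Divide these $k-2$ steps into consecutive groups whose lengths are the positive numbers among the $e_s$. Before the first step of each group, make the curve fitted along a newly created oval of type (1). Before each further step of that group, make it fitted along the oval of type (2). A group of length $e_s$ then produces one oval with $2+2e_s$ inflection points, and later steps do not change this number. All other ovals keep two inflection points, and the pseudoline, if present, keeps three.

By (\ref{harnack}),
$$2H(d)+2(k-2)=\begin{cases} d(d-2)&\mbox{for even } d,\\ d(d-2)-3&\mbox{for odd } d.\end{cases}$$
Hence our curve is maximally inflected. The same identity proves the last assertion of the theorem, since each oval has an even number of inflection points. \hfill $\Box$
\medskip

\noindent
{\it Proof of Theorem \ref{thA}.} Consider the last step of the preceding construction, in which $n=d-2$. It yields $H(d)$ ovals, each having inflection points. Switch the crossings $p_2,\dots,p_{u+1}$ one after another, where $0\le u\le 2n-1$. This is possible by Proposition \ref{brusotti}. By Corollary \ref{switch}, the ovals $B_1',\dots,B_{u+1}'$ merge into one oval, which again has inflection points. We thus obtain every $l$ from $H(d-2)$ to $H(d)$, with inflection points on all ovals.

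The value $l=0$ is realized by the curve $x^d+y^d+z^d=0$. Since $H(2)=H(3)=1$, this settles the cases $d=4$ and $d=5$.

For $d\ge6$ and $0<l<H(d-2)$, take by induction a curve of degree $d-2$ with $l$ ovals, each having an inflection point. Apply Lemma \ref{raise} to this curve and a generic conic without real points. The sign changes of the curvature persist, so all $l$ ovals of the resulting curve have inflection points. \hfill $\Box$

\section{Ovals with many inflection points}\label{secj}

\subsection{Statement}
Denote by $N_j(d)$ the largest number of ovals with at least $2j$ inflection points on a nonsingular curve of degree $d$.

\begin{theorem}\label{thC}
For every $j\ge1$ there is a constant $c_j$ such that, for all $d\ge4$,
$$\frac{d^2}{2j}-c_jd\ \le\ N_j(d)\ \le\ \frac{d(d-2)}{2j}.$$
The lower bound remains true if only the ovals with exactly $2j$ inflection points are counted.
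\end{theorem}

The upper bound follows from Klein's inequality, and the lower bound for $j=1$ follows from Theorem \ref{thB}. It remains to prove the lower bound for $j\ge2$. Below, the constants in $O(\cdot)$ may depend on $j$.

\subsection{From lines to ellipses}
An {\em arrangement} is a finite set of non-vertical lines in $\R^2$, no two of which are parallel and no three of which are concurrent. We color its faces black and white according to the sign of the product of the equations of the lines.

\begin{definition}
The {\em weight} of a bounded face is the number of those of its sides above which it lies. A {\em tile} is a nonempty set of bounded black faces together with some of their common vertices, called {\em joints}, such that the graph with the faces as vertices and the joints as edges is a tree. The weight of a tile is the sum of the weights of its faces. Two tiles are {\em disjoint} if they have no common face.
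\end{definition}

\begin{proposition}\label{ellipses}
Suppose that an arrangement of $m$ lines has $t$ pairwise disjoint tiles of weight $j$. Then for $d=2m$ and for $d=2m+1$ there is a nonsingular curve of degree $d$ having at least $4t$ ovals with exactly $2j$ inflection points each.
\end{proposition}

\noindent
{\it Proof.} For small $\delta>0$, consider the map $(X,Y)\mapsto(x,y)$ given by
$$x=\frac{X^2-Y^2}{\delta},\qquad y=\frac{X^2+Y^2-2}{\delta^2}.$$
The preimage of the line $y=\mu x+c$ is the ellipse
$$(1-\delta\mu)X^2+(1+\delta\mu)Y^2=2+\delta^2c.$$
The half-plane above the line corresponds to the outer side of this ellipse.

We have $X^2=1+(\delta^2y+\delta x)/2$ and $Y^2=1+(\delta^2y-\delta x)/2$. Fix a disc containing all vertices of the arrangement in its interior. If $\delta$ is small, this disc has four disjoint diffeomorphic preimages, one in each open quadrant. Any two of our $m$ ellipses therefore meet transversally at four real points, and by B\'ezout's theorem they meet nowhere else. So the union of the ellipses has no flat points, and all its singular points are curved crossings.

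Using Proposition \ref{brusotti}, smooth all crossings so that the new arcs pass through the black corners. Each of the four copies of a bounded black face yields an oval. Suppose that the face has weight $w$. By Lemma \ref{node}, each of the $w$ sides above which it lies contributes one inflection point at each of its two ends. The other sides contribute none. Hence the oval has exactly $2w$ inflection points.

Now switch the copies of all joints of the given tiles. Since the tiles are disjoint trees, each switch joins two different ovals. By Corollary \ref{switch}, each copy of a tile becomes one oval with exactly $2j$ flat points, all of them ordinary. This proves the statement for $d=2m$.

The real part of this curve is bounded. For $d=2m+1$, apply Lemma \ref{raise} to it and a generic line that misses its real part. \hfill $\Box$

\begin{proposition}\label{tiles}
For every $j\ge2$ there are arrangements of $m$ lines having at least $m^2/(2j)-O(m)$ pairwise disjoint tiles of weight $j$.
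\end{proposition}

Theorem \ref{thC} follows from Propositions \ref{ellipses} and \ref{tiles} with $m=\lfloor d/2\rfloor$. We prove Proposition \ref{tiles} separately for even and odd $j$.

\subsection{Even weights}

\noindent
{\it Proof of Proposition \ref{tiles} for even $j$.} Take the lines $y=2ax-a^2$, $a=1,\dots,m$. The domain $y<x^2$ has coordinates $\alpha<\beta$, defined by $x=(\alpha+\beta)/2$ and $y=\alpha\beta$. In these coordinates
$$y-2ax+a^2=(a-\alpha)(a-\beta).$$
Hence the squares
$$S_{p,q}=\{p<\alpha<p+1,\ q<\beta<q+1\}$$
with integers $p\ge1$ and $p+2\le q\le m-1$ are faces of the arrangement. The face $S_{p,q}$ lies above the lines $a=p$ and $a=q+1$, and below the lines $a=p+1$ and $a=q$. Its weight is therefore $2$.

The faces $S_{p,q}$ with even $q-p$ have the same color, which we take to be black. There are $m^2/4+O(m)$ of them. They form at most $m$ chains $S_{p,q},S_{p+1,q+1},\dots$, in which consecutive faces have a common vertex. Cut each chain into pieces of $j/2$ faces and discard the remainder. This gives the required tiles. \hfill $\Box$

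\subsection{Odd weights}\label{secdelt}
For odd $j$ we need faces of odd weight, and we use triangles. We begin with a combinatorial lemma.

Let $\Gamma$ be the graph of the hexagonal lattice. Its vertices are $a_{p,r}$ and $b_{p,r}$, where $p,r\in\Z$. For each $r$, the vertices
$$\dots,\ a_{p,r},\ b_{p,r},\ a_{p+1,r},\ b_{p+1,r},\ \dots$$
form a path, the $r$th {\em row}. The remaining edges join $a_{p,r}$ to $b_{p,r+1}$. Give weight $1$ to the vertices $a_{p,r}$ and weight $2$ to the vertices $b_{p,r}$.

\begin{lemma}\label{honey}
For every odd $j\ge3$, the vertices of $\Gamma$ can be partitioned into connected sets of weight $j$.
\end{lemma}

\noindent
{\it Proof.} If $j=3q$, cut every row into segments of $2q$ vertices.

For the other cases, denote by $A_q$ a segment of a row that has $2q+1$ vertices and begins and ends with weight $1$. Denote by $B_q$ a segment of the same length that begins and ends with weight $2$. Their weights are $3q+1$ and $3q+2$. A row can be cut according to any periodic pattern in which the letters $A$ and $B$ alternate. The pattern can be shifted along each row independently by any integer in $p$.

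Let $j=3q+1$. Then $q\ge2$, because $j$ is odd. Cut each row with period
$$A_q,\ B_{q-1},\ A_q,\ B_0 .$$
The segment $B_{q-1}$ has weight $j-2$, and its second vertex has weight $1$. Choose the relative shift of rows $r$ and $r+1$ so that these second vertices in row $r$ are adjacent to the one-vertex segments $B_0$ in row $r+1$. Uniting the adjacent segments gives sets of weight $j$. The segments $A_q$ already have this weight.

Let $j=3q+2$, so that $q\ge1$. Cut each row with period
$$B_q,\ A_q,\ B_q,\ A_0 .$$
The segment $A_q$ has weight $j-1$, and its second vertex has weight $2$. Choose the shifts so that the segments $A_0$ in row $r$ are adjacent to these second vertices in row $r+1$. Unite the adjacent segments as before. \hfill $\Box$
\medskip

\noindent
{\it Proof of Proposition \ref{tiles} for odd $j$.} For $\varphi\in(-\pi,\pi)$ put
$$h_\varphi(x,y)=x\sin\frac\varphi2+y\cos\frac\varphi2-\sin\frac{3\varphi}2 .$$
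The lines $h_\varphi=0$ are non-vertical and pairwise non-parallel, and $h_\varphi$ is positive above its line. With $w=x+iy$ and $\tau=e^{i\varphi}$ we have
\begin{equation}\label{cubic}
\tau^3-w\tau^2+\bar w\tau-1=-2i\,e^{3i\varphi/2}\,h_\varphi(x,y).
\end{equation}
Consider the $m$ lines with $\varphi\in\Lambda\cap(-\pi,\pi)$, where $\Lambda=\frac{2\pi}m\left(\Z+\frac16\right)$. The product of the roots of the cubic (\ref{cubic}) is $1$, whereas a sum of three elements of $\Lambda$ never belongs to $2\pi\Z$. So no three of our lines are concurrent, and they form an arrangement.

To describe its faces, consider the open triangle
$$T=\{(\varphi_1,\varphi_2,\varphi_3):\ \varphi_1+\varphi_2+\varphi_3=0,\ \ \varphi_1<\varphi_2<\varphi_3<\varphi_1+2\pi\}.$$
Each set of three distinct unit complex numbers with product $1$ equals $\{e^{i\varphi_1},e^{i\varphi_2},e^{i\varphi_3}\}$ for exactly one point of $T$. These numbers are the roots of (\ref{cubic}) for $w=\sum_s e^{i\varphi_s}$. The map $T\to\R^2$ given by this formula is therefore injective, and hence is a homeomorphism onto an open set. In these coordinates (\ref{cubic}) becomes
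\begin{equation}\label{sines}
h_\varphi=4\prod_{s=1}^3\sin\frac{\varphi-\varphi_s}{2}.
\end{equation}

Thus the arrangement pulls back to the three families of parallel lines $\varphi_s\in\Lambda$, $s=1,2,3$. These families form an affine image of the trihexagonal tiling, with mesh of order $1/m$. Its triangles are of two kinds, which differ by a central symmetry, and they all have one color, which we take to be black. The graph in which two triangles are adjacent when they have a common vertex is $\Gamma$. The two kinds of triangles are the two classes of its vertices.

Every vertex of the arrangement lies in the image of $T$. Indeed, at the intersection of the lines with parameters $\varphi$ and $\varphi'$, the third root of (\ref{cubic}) is $e^{-i(\varphi+\varphi')}$. It differs from the other two roots because $-\varphi-\varphi'\notin\Lambda$. Hence $T$ contains $\binom m2$ vertices of the tiling. A period of the tiling contains three vertices and one triangle of each kind. So $T$ contains $m^2/6+O(m)$ triangles of each kind. Those whose closures lie in $T$ are mapped onto triangular faces of the arrangement.

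We now compute the weights of these faces. The lines $\varphi_s\in\pi+2\pi\Z$ cut $T$ into finitely many open convex polygons, which do not depend on $m$. Fix one such polygon $\Pi$ and an index $s$. There is an integer $n_s$ such that $\varphi_s-2\pi n_s\in(-\pi,\pi)$ on $\Pi$. A line of the $s$th family in $\Pi$ has the form $\varphi_s=\varphi+2\pi n_s$ and is mapped into the line $h_\varphi=0$. By (\ref{sines}), $h_\varphi$ is the product of the factor $\sin\frac{\varphi-\varphi_s}2$ and a function whose value on this line is
$$4\prod_{s'\ne s}\sin\frac{\varphi_s-\varphi_{s'}}2 .$$
The last expression has constant sign on $T$. The derivative of the first factor with respect to $\varphi_s$ equals $-(-1)^{n_s}/2$ on the line. Consequently, the side $h_\varphi>0$ is the side of increasing $\varphi_s$ either for all lines of the $s$th family in $\Pi$, or for none of them.

Triangles of one kind lie on the side of increasing $\varphi_s$ of their $s$th side for each $s$, and triangles of the other kind lie on the side of decreasing $\varphi_s$. So the weight of a triangle in $\Pi$ depends only on its kind, and the two weights add up to $3$. A triangle in $\R^2$ with non-vertical sides lies above at least one of its sides and below at least one. Hence the two weights are $1$ and $2$.

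In each polygon $\Pi$, use the partition from Lemma \ref{honey}, and keep those of its sets whose closed triangles all lie in $\Pi$. A spanning tree makes each of these sets a tile of weight $j$. Each set has at most $j$ triangles, so every discarded triangle meeting $\Pi$ lies within distance $O(1/m)$ of the boundary of $\Pi$. There are $O(m)$ such triangles. The total weight of the tiles is therefore at least
$$(1+2)\,\frac{m^2}6-O(m)=\frac{m^2}2-O(m).$$
This proves Proposition \ref{tiles}, and with it Theorem \ref{thC}. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{Arn} V.I.~Arnold (ed.), {\it Arnold's Problems}, Springer, Berlin; PHASIS, Moscow, 2004.

\bibitem{BL} E.~Brugall\'e, L.~L\'opez de Medrano, {\it Inflection points of real and tropical plane curves}, J. Singul. {\bf 4} (2012), 74--103.

\bibitem{Bru} L.~Brusotti, {\it Sulla ``piccola variazione'' di una curva piana algebrica reale}, Rend. R. Accad. Lincei (5) {\bf 30} (1921), 375--379.

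\bibitem{FP} Z.~F\"uredi, I.~Pal\'asti, {\it Arrangements of lines with a large number of triangles}, Proc. Amer. Math. Soc. {\bf 92} (1984), 561--566.

\bibitem{Har} A.~Harnack, {\it Ueber die Vieltheiligkeit der ebenen algebraischen Curven}, Math. Ann. {\bf 10} (1876), 189--198.

\bibitem{Hil} D.~Hilbert, {\it Ueber die reellen Z\"uge algebraischer Curven}, Math. Ann. {\bf 38} (1891), 115--138.

\bibitem{KS} V.~Kharlamov, F.~Sottile, {\it Maximally inflected real rational curves}, Mosc. Math. J. {\bf 3} (2003), 947--987.

\bibitem{Kle} F.~Klein, {\it Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve}, Math. Ann. {\bf 10} (1876), 199--209.

\bibitem{Ron} F.~Ronga, {\it Klein's paper on real flexes vindicated}, Banach Center Publ. {\bf 44} (1998), 195--210.

\bibitem{Zeu} H.G.~Zeuthen, {\it Sur les diff\'erentes formes des courbes planes du quatri\`eme ordre}, Math. Ann. {\bf 7} (1874), 410--432.

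\end{thebibliography}

\end{document}
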